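\documentclass[times,preprint,1p,authoryear]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{frontmatter}
\title{Semimartingale functions in an arbitrary filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of \cite{CJPS}, a function $F(B)$ of a linear Brownian motion is a semimartingale in the filtration of $B$ exactly when $F$ is a difference of convex functions. We show that the same condition is necessary for $F(B)$ to be a semimartingale in any filtration, in particular in its own. This holds even if $F$ is random, independent of $B$, and not revealed to the observer. More generally, we prove a converse of Stricker's theorem: a random locally Lipschitz function of a real continuous semimartingale $X$ cannot become a semimartingale through a loss of information, as long as $[X]$ remains observable. The result fails if $[X]$ is hidden, if the Lipschitz condition is dropped for general $X$, and for $C^1$ functions of planar Brownian motion.
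\end{abstract}
\begin{keyword}
semimartingale function \sep natural filtration \sep Stricker's theorem \sep hidden drift
\MSC 60G44 \sep 60H05 \sep 60J65
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider a linear Brownian motion $B$, a continuous function $F$, and the process
\[
Y_t=F(B_t),\qquad t\ge0 .
\]
\citet[Theorem 5.5]{CJPS} proved that $Y$ is a semimartingale in the filtration of $B$ if and only if $F$ is a difference of two convex functions. Related criteria are given by \cite{CM} for time dependent functions, by \cite{MU} for diffusions at a boundary, and by \cite{CU} for stopped Brownian motion. \cite{PB} obtained a necessary condition for random locally Lipschitz functions of a general continuous semimartingale, and deduced that the median process is not a semimartingale. In these results the filtration contains the underlying process, and the function is known from the start.

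Such a result does not decide whether the \emph{law} of $Y$ is the law of a semimartingale. By the theorem of \cite{Stricker}, a semimartingale remains one in every smaller filtration to which it is adapted. The lack of the property is not inherited in this way. For instance, the sum of a Brownian motion and an independent fractional Brownian motion with index $H>3/4$ is a semimartingale in its own filtration, but not in that of the two summands \citep{Cheridito}. The median process itself comes from a construction in which a drift disappears in a smaller filtration \citep{PRS}. When $F$ is not injective, or is random and unknown, the observer of $Y$ may lose a great deal of information. The closest earlier result we know of that uses only the law of $Y$ is due to \cite{Dudley}: for deterministic $F$, this law is absolutely continuous with respect to Wiener measure only if $F(x)=\pm x$.

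We prove that on the line a function cannot hide a drift of infinite variation. If $F(B)$ is a semimartingale in some filtration, then $F$ is a difference of convex functions, even when $F$ is random and independent of $B$. This follows from a converse of Stricker's theorem for random functions of an arbitrary real continuous semimartingale $X$, in which the observer is given only $F(X)$ and the clock $[X]$. Both results are stated in Section~\ref{sec:main}.

The proof is in Section~\ref{sec:proof}. Like \cite{PB} we use an embedded walk, but we take that of $Y$, since the walk of $X$ cannot be seen. Counting its steps of size $h$ in the two filtrations shows that the \emph{squares} of the relative deviations of $F$ from an affine function, one for each step, add up to $O(1/h)$. We then construct an observable estimator of the drift whose error in a step is $h$ times such a square, up to terms that are negligible or of finite variation. So the observer recovers the drift up to a process of finite variation, and this is enough.

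Section~\ref{sec:ex} shows that the hypotheses are needed. Most notably, in the plane there is a $C^1$ function of Brownian motion that is a semimartingale in its own filtration but not in the Brownian one. Two elementary lemmas are postponed to Section~\ref{sec:tech}. Filtrations are taken with their usual augmentation. We use It\^o's formula for functions with an absolutely continuous derivative, which may depend on the past at the starting time.

\section{Semimartingale functions and the choice of filtration}\label{sec:main}

By a random function we mean a random element of $C(\R)$.

\begin{theorem}\label{thm:X}
Let $X$ be a real continuous semimartingale in the filtration $\F$ and let $F$ be an $\F_0$ measurable random function. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $F$ is almost surely locally Lipschitz;
\item $X$ is a local martingale and $[X]_\infty=\infty$ almost surely.
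\end{enumerate}
If $F(X)$ is a semimartingale in some filtration to which $[X]$ is adapted, then $F(X)$ is a semimartingale in $\F$.
\end{theorem}

The clock of a Brownian motion is deterministic, so in that case nothing is required of the second filtration.

\begin{theorem}\label{thm:BM}
Let $B$ be a Brownian motion and let $F$ be a random function independent of $B$. Then $F(B)$ is a semimartingale in some filtration if and only if $F$ is almost surely a difference of two convex functions.

In this case both terms on the right of the It\^o--Tanaka formula
\[
F(B_t)-F(B_0)=\int_0^tF'(B_s)\,dB_s+\frac12\int L^x_t\,F''(dx)
\]
are adapted to the natural filtration of $F(B)$. In particular, $F(B)-F(B_0)$ is a local martingale in some filtration only if $F$ is almost surely affine.
\end{theorem}

\begin{remark}
Continuity of $F$ is no restriction. Immediately after hitting a point $x$, the path of $B$ covers a neighborhood of $x$. Hence a Borel function $F$ for which $F(B)$ has right continuous paths is continuous.
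\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Put $Y=F(B)$. If $Y$ is a semimartingale in some filtration, then by Theorem~\ref{thm:X}(b) it is one in the filtration of $B$ initially enlarged with $F$. By \citet[Theorem 3.1]{PB}, the semimartingale property in an independent initial enlargement passes to almost every fixed value of the enlarging variable. So the theorem of \cite{CJPS} applies to almost every value of $F$. The converse is the It\^o--Tanaka formula.

For the second part let $A_t=\frac12\int L^x_tF''(dx)$ and fix $T$. Let $(\tilde F,\tilde B)$ be a conditionally independent copy of $(F,B)$ given $(Y_t)_{t\le T}$, with corresponding process $\tilde A$. It suffices to show that $A=\tilde A$ on $[0,T]$. Let $\mathcal Y$ be the countable set of the values taken by $F$ at the jumps of $F'$ and by $\tilde F$ at the jumps of $\tilde F'$.

Almost surely, for all $y$ and $t$,
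\[
2\int_0^t\I_{\{Y_s=y\}}dA_s=L^y_t(Y)-L^{y-}_t(Y),
\]
see \citet[Theorem VI.1.7]{RY}. The right hand side is determined by $Y$. Thus $dA=d\tilde A$ on $\{t:Y_t\in\mathcal Y\}$.

At any other time, $F'$ is continuous at $B_t$, $\tilde F'$ is continuous at $\tilde B_t$, and
\[
F'(B_t)^2=\tfrac{d}{dt}[Y]_t=\tilde F'(\tilde B_t)^2 .
\]
The times at which this value is zero are charged neither by $dA$ nor by $d\tilde A$, since the diffuse part of $F''$ vanishes on $\{F'=0\}$ \citep[Proposition 3.92]{AFP}. If the value is not zero, then $F$ and $\tilde F$ have monotone Lipschitz inverses near $B_t$ and $\tilde B_t$. Their derivatives have the same modulus almost everywhere on the interval covered by $Y$ near time $t$. Hence, near $t$, we have $\tilde B=c\pm B$, and $\tilde F(c\pm x)=F(x)$ on the interval covered by $B$. It follows that $A-\tilde A$ is constant near $t$. This proves $A=\tilde A$.

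For the last claim we may assume $F(B_0)=0$. Then $Y$ and $Y-A$ are both continuous local martingales in the natural filtration of $Y$. So $A=0$, and therefore $F''=0$.
\end{proof}

\section{Recovering the drift}\label{sec:proof}

This section contains the proof of Theorem~\ref{thm:X}. After translations we may assume that $X_0=0$ and $F(0)=0$. Write $X=N+V$, where $N$ is a local martingale and $V$ has total variation process $|V|$. In case (b), $V=0$.

By Stricker's theorem $Y=F(X)$ is a semimartingale in the filtration $\G\subset\F$ generated by $Y$ and $[X]$. We call $\G$-adapted processes \emph{observable}. The bracket $[Y]$, the finite variation part $V^Y$ and integrals with respect to $Y$ refer to $\G$. Integrals with respect to $X$ refer to $\F$.

Fix $n\ge1$ and let $\rho=\rho_n$ be the first time at which
\[
t+|X_t|+[X]_t+|V|_t\qquad\text{or}\qquad [Y]_t+|V^Y|_t
\]
reaches $n$. In estimates up to time $\rho$ we replace $F$ outside $[-n,n]$ by its continuous extension with slope one. Constants $C$ may depend on $n$, but not on the mesh sizes $\delta,h$ below. As the second process above is observable,
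\begin{equation}\label{eq:G}
\E\sup_{t\le\rho}\Big|\int_0^t\xi\,dY\Big|\le C\qquad\text{for all $\G$-predictable $|\xi|\le1$.}
\end{equation}

\subsection{Counting steps in two filtrations}

Let $\Lambda$ be a translate of $\delta\Z$, where $0<\delta\le2$. The components of $\R\setminus F^{-1}(\Lambda)$ are the \emph{cells} of $\Lambda$. The increment of $F$ over a cell is $0$ or $\pm\delta$, and in the latter case we call the cell \emph{proper}. Let $F_\Lambda$ be the continuous function that is affine on the cells and equals $F$ elsewhere. Only finitely many proper cells meet a bounded set, so $F_\Lambda$ is piecewise affine. Also $|F-F_\Lambda|\le\delta$. We write $F_h=F_{h\Z}$, where $h$ always runs through the numbers $2^{-j}$, $j\ge0$.

Choose $y_0\in\Lambda$ with $|y_0|<\delta$ and put
\begin{equation}\label{eq:tau}
\tau_0=0,\qquad \tau_{k+1}=\inf\{t>\tau_k:|Y_t-y_k|=\delta\},\qquad y_{k+1}=Y_{\tau_{k+1}} .
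\end{equation}
During $[\tau_k,\tau_{k+1}]$ the process $X$ stays in the closure of a component of $\{|F-y_k|<\delta\}$. Inside this component $F_\Lambda$ has kinks only where it equals $y_k$. So $(F_\Lambda-y_k)^2$ is $C^1$ there, with second derivative $2(F'_\Lambda)^2$.

Apply It\^o's formula to $(Y-y_k)^2$ in $\G$ and to $(F_\Lambda(X)-y_k)^2$ in $\F$, and sum over the steps. Since $F_\Lambda(X)=Y$ at $\tau_1,\tau_2,\dots$, we get for $t\le\rho$
\begin{equation}\label{eq:count}
\Big|[Y]_t+2\delta\int_0^t\xi\,dY-\int_0^tF'_\Lambda(X)^2d[X]-2\delta\int_0^t\tilde\xi F'_\Lambda(X)\,dX\Big|\le2\delta^2 .
\end{equation}
Here $\xi=(Y-y_k)/\delta$ and $\tilde\xi=(F_\Lambda(X)-y_k)/\delta$ on $(\tau_k,\tau_{k+1}]$, and both are bounded by one.

\begin{lemma}\label{lem:sob}
Almost surely $F\in W^{1,2}_{\rm loc}(\R)$.
\end{lemma}
\begin{proof}
Only case (b) needs a proof. There the last integral in \eqref{eq:count} is a local martingale, so \eqref{eq:G} and monotone convergence give $\E\int F_h'(x)^2L^x_\rho\,dx\le C$, where $L$ is the local time of $X$. By Fatou's lemma, $\liminf_{h\to0}\int F'_h(x)^2L^x_\rho\,dx<\infty$ almost surely. As $[X]_\infty=\infty$, on each compact interval $L_{\rho_n}$ is bounded away from zero when $n$ is large. Since $F_h\to F$ uniformly, weak compactness gives the claim.
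\end{proof}

We localize once more. Consider the Lipschitz constant of $F$ on $[-n,n]$ in case (a), and $\int_{-n}^n(F')^2$ in case (b). Choose a constant that this quantity exceeds with probability at most $2^{-n}$. On the exceptional event, which belongs to $\F_0$, put $\rho=0$ and use the identity function in place of $F$ in the estimates. We still have $\rho_n\to\infty$ almost surely.

By the Cauchy--Schwarz inequality on the cells, $\int_a^b(F_\Lambda')^2\le\int_a^b(F')^2$ whenever $a<b$ belong to $F^{-1}(\Lambda)$. Together with weak convergence, this shows that $F_h'\to F'$ in $L^2_{\rm loc}$. Tanaka's formula gives $\sup_x\E L^x_\rho\le C$, so we also have
\begin{equation}\label{eq:basic}
\int_{-n}^n(F'_\Lambda)^2\le C,\qquad \E\int_0^\rho F'_\Lambda(X)^2d[X]\le C,\qquad \int_0^\rho|F'_\Lambda(X)|\,d|V|\le C .
\end{equation}

\begin{lemma}\label{lem:excess}
We have $[Y]=\int F'(X)^2d[X]$ and
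\[
\E\int_0^\rho(F'-F'_\Lambda)^2(X)\,d[X]\le C\delta .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:G}, \eqref{eq:count} and \eqref{eq:basic},
\begin{equation}\label{eq:qv}
\E\sup_{t\le\rho}\Big|[Y]_t-\int_0^tF'_\Lambda(X)^2d[X]\Big|\le C\delta .
\end{equation}
The first claim follows from the occupation time formula and $F_h'\to F'$.

The function $\psi=F'_\Lambda\,(F-F_\Lambda)$ is absolutely continuous, because $F=F_\Lambda$ at the kinks. It satisfies $|\psi|\le\delta|F'_\Lambda|$ and
\[
(F'-F'_\Lambda)^2=(F')^2-(F'_\Lambda)^2-2\psi'\qquad\text{almost everywhere.}
\]
By It\^o's formula and \eqref{eq:basic}, the variable
\[
\frac12\int_0^\rho\psi'(X)\,d[X]=\int_0^{X_\rho}\psi(x)\,dx-\int_0^\rho\psi(X)\,dX
\]
has $L^1$ norm at most $C\delta$. Now use \eqref{eq:qv} again.
\end{proof}

Define
\[
M=\int F'(X)\,dN,\qquad A=Y-M .
\]
Then $[M]=[Y]$, and we have to prove that $A$ is of finite variation.

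\subsection{The slope of $F$ in one step}

From now on $\tau_k$ and $\xi$ are those defined by \eqref{eq:tau} for $\Lambda=h\Z$. A cell $J$ of $\Lambda_0=2h\Z$ or of $\Lambda_1=h+2h\Z$ will be called a \emph{double cell}. Let $s_J$ be the slope of the chord of $F$ over $J$, and put
\[
e_J=\int_J(F'-s_J)^2,\qquad \beta_J=1\wedge\Big(\frac{e_J}{h|s_J|}\Big)^{1/2},
\]
with $\beta_J=1$ if $s_J=0$.

Sums over $k$ run over the indices with $\tau_k\le\rho$ unless stated otherwise. We write $\Delta_k$ and $\int_k$ for increments and integrals over $[\tau_k,\tau_{k+1}\wedge\rho]$, and $\E_k$ for conditional expectation given $\F_{\tau_k}$. The component $J_k$ of $\{|F-y_k|<h\}$ containing $X_{\tau_k}$ is a double cell. Put $s_k=s_{J_k}$ and $\beta_k=\beta_{J_k}$, and let $S=s_k$ on $(\tau_k,\tau_{k+1}]$. Lemma~\ref{lem:excess} for $\Lambda_0$ and $\Lambda_1$ gives
\begin{equation}\label{eq:S}
\E\int_0^\rho(F'(X)-S)^2d[X]\le Ch .
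\end{equation}

\begin{lemma}\label{lem:beta}
$h\,\E\sum_k\beta_k^2\le C$.
\end{lemma}
\begin{proof}
For $k\ge1$, during $[\tau_{k-1},\tau_k]$ the process $X$ crosses a proper cell $I\subset J_{k-1}\cap J_k$ of $h\Z$. Let $c(I)$ be the number of crossings of $I$ up to time $\rho$, and let $s_I=\pm h/|I|$ be the chord slope over $I$. Then
\[
h\sum_{k\ge1}\beta_k^2\le\sum_{I\subset J}|s_I|\beta_J^2\;|I|\,c(I),
\]
where $I\subset[-n,n]$ is a proper cell of $h\Z$ and $J$ is a double cell. There are at most $C/h$ such cells $I$. Each of them lies in two double cells, and each double cell contains at most two of them. We bound the conditional expectation of a term given $\F_0$ by Lemma~\ref{lem:cross}.

Suppose that $|s_I|\le2|s_J|$. We may assume $e_J>0$, and we have $|s_I|\beta_J^2\le\min(2e_J/h,\,2|s_J|)$. With the density $(F'-s_J)^2/e_J$ on $J$, the lemma gives the bound
\[
\frac2h\,\E_0\int_0^\rho\big((F'-s_J)^2\I_J\big)(X)\,d[X]+8h+8\,\E_0\int_0^\rho|s_J|\I_J(X)\,d|V| .
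\]
Suppose that $|s_I|>2|s_J|$. Then
\[
e:=\int_I(F'-s_J)^2\ge|I|(s_I-s_J)^2\ge h|s_I|/4,
\]
so $|s_I|\beta_J^2\le\min(4e/h,\,|s_I|)$. We use the lemma with both intervals equal to $I$ and the density $(F'-s_J)^2/e$, and get the bound
\[
\frac4h\,\E_0\int_0^\rho\big((F'-s_J)^2\I_I\big)(X)\,d[X]+2h+4\,\E_0\int_0^\rho|s_I|\I_I(X)\,d|V| .
\]
The sum of these bounds has expectation at most $C$, by Lemma~\ref{lem:excess} and \eqref{eq:basic}.
\end{proof}

We rescale the $k$th step by putting
\[
U=\frac{s_k}{h}(X-X_{\tau_k}),\qquad D_k=\Delta_k[U],\qquad v_k=\frac{|s_k|}{h}\Delta_k|V| .
\]
During the step $|U|\le2$. By \eqref{eq:basic} and It\^o's formula for $U^2$,
\begin{equation}\label{eq:Dv}
h\sum_kv_k\le C,\qquad \E_kD_k\le4+4\,\E_kv_k .
\end{equation}
When $\beta_k<1$, let
\[
f(z)=\frac1h\big(F(X_{\tau_k}+hz/s_k)-y_k\big),\qquad z\in[-a,b],
\]
where $(-a,b)$ corresponds to $J_k$. Then $\xi=f(U)$ during the step, $\int_{-a}^b(f'-1)^2=\beta_k^2$, and
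\begin{equation}\label{eq:f}
a+b=2,\quad f(-a)=-1,\quad f(0)=0,\quad f(b)=1,\quad |f|<1\text{ on }(-a,b).
\end{equation}

The observer estimates $|s_k|$ from the preceding step, by
\[
\lambda_k=\bigg(\frac{[Y]_{\tau_k}-[Y]_{\tau_{k-1}}}{[X]_{\tau_k}-[X]_{\tau_{k-1}}}\bigg)^{1/2},\qquad \lambda_0=0,
\]
with $0/0=0$. Put $w_k=\lambda_k/|s_k|$ and $\alpha_k=1\wedge(\beta_k+|w_k-1|)$, with $\alpha_k=1$ if $s_k=0$. These variables are $\F_{\tau_k}$ measurable.

\begin{lemma}\label{lem:alpha}
$h\,\E\sum_k\alpha_k^2\le C$.
\end{lemma}
\begin{proof}
Suppose that $\tau_{k+1}\le\rho$ and $\beta_k,\beta_{k+1}\le1/4$. Let $I\subset J_k\cap J_{k+1}$ be the proper cell crossed in step $k$. For $i=k,k+1$,
\[
\big|h-|s_i||I|\big|\le\int_I|F'-s_i|\le\sqrt2\,h\beta_i .
\]
Hence $|s_k/s_{k+1}|=1+O(\beta_k+\beta_{k+1})$.

Let $\Gamma_k=\{\tau_{k+1}\le\rho,\ \beta_k\le1/4,\ v_k\le1/4\}$. On this event $|U_{\tau_{k+1}}|\ge1-\sqrt2/4$, so the martingale part of $U$ moves by at least $1/4$. The exponential inequality gives
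\[
\P(\Gamma_k,\,D_k\le\eps\mid\F_{\tau_k})\le2e^{-1/(32\eps)},
\]
and therefore $\E_k(D_k^{-2}\I_{\Gamma_k})\le C$. By Lemma~\ref{lem:excess} and Minkowski's inequality, on $\Gamma_k$ we have
\[
\Big(\frac{\lambda_{k+1}}{|s_k|}-1\Big)^2\le\frac{Q_k}{D_k},\qquad\text{where }Q_k=\int_k(f'-1)^2(U)\,d[U] .
\]
Since $\alpha_{k+1}\le1$, it follows that on the whole of $\{\tau_{k+1}\le\rho\}$
\begin{equation}\label{eq:alpha}
\alpha_{k+1}^2\le C\big(\beta_k^2+\beta_{k+1}^2+v_k+\I_{\Gamma_k}Q_k/D_k\big).
\end{equation}

Take $\Psi$ with $\Psi''=(f'-1)^2$ and $\Psi(0)=\Psi'(0)=0$. Then $|\Psi'|\le\beta_k^2$ and $Q_k=2\Delta_k\Psi(U)-2\int_k\Psi'(U)\,dU$. Stopping $U$ when the variation of its drift reaches $1$ changes nothing on $\Gamma_k$. As in \eqref{eq:Dv}, the stopped bracket has conditional mean at most $8$. Thus $\E_k(Q_k^2\I_{\Gamma_k})\le C\beta_k^4$, and by the Cauchy--Schwarz inequality $\E_k(\I_{\Gamma_k}Q_k/D_k)\le C\beta_k^2$. It remains to sum \eqref{eq:alpha}, using Lemma~\ref{lem:beta} and \eqref{eq:Dv}.
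\end{proof}

\subsection{An observable estimator}

The second order term in It\^o's formula can be written as $\frac12[F'(X),X]$; see \cite{FPS}. For smooth $F$, away from the zeros of $F'$, this equals $\frac12[\log\sigma,Y]$ with $\sigma=|F'(X)|$. By Lemma~\ref{lem:excess}, $\sigma^2$ is the density of $d[Y]$ with respect to $d[X]$, so $\sigma$ agrees $d[X]$-almost everywhere with a $\G$-predictable process. This suggests the statistics
\[
d_k=\frac{3\lambda_k}{h^2}\int_{\tau_k}^{\tau_{k+1}}\xi\,(\sigma-\lambda_k)\,d[X],\qquad
\hat A^h_t=h\sum_{k:\,\tau_{k+1}\le t}\bar d_k,
\]
where $\bar d_k=(-1)\vee d_k\wedge1$. The process $\hat A^h$ is defined for all $t\ge0$, is observable, and does not depend on $n$.

\begin{proposition}\label{prop:est}
For each $n$ there are processes $R^h$ starting from zero, whose total variation on $[0,\rho]$ has expectation at most $C$, such that almost surely
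\[
\hat A^h_t-R^h_t\to A_t\quad\text{as $h\to0$, for all $t\le\rho$.}
\]
\end{proposition}
\begin{proof}
Let $\kappa$ be the $1$-periodic function equal to $6z(1-z)$ on $[0,1]$, and put
\[
G_h(x)=\int_0^x\kappa(F_h/h)\,F' .
\]
At the points $x\in F^{-1}(h\Z)$ we have $F(x)=\int_0^x\kappa(F_h/h)F_h'$. Hence
\begin{equation}\label{eq:Gh}
\max_k|G_h(X_{\tau_k})-Y_{\tau_k}|\le\frac32\int_{-n}^n|F'-F'_h|\to0 .
\end{equation}
There is exactly one proper cell of $h\Z$ between $X_{\tau_k}$ and $X_{\tau_{k+1}}$. Integration by parts over it gives $|\Delta_kG_h(X)|\le3h$ when $\tau_{k+1}\le\rho$.

On $\{\alpha_k<1\}$ let $\Phi$ be the function of Lemma~\ref{lem:Phi} for $f$ and $w=w_k$. On $(\tau_k,\tau_{k+1}]$ define
\[
K=s_k\big(w_k+\Phi'(U)\big)\ \text{ if }\alpha_k<1,\qquad K=0\ \text{ if }\alpha_k=1 .
\]
In both cases $|K-S|\le C\alpha_k|s_k|$. By \eqref{eq:Dv} and Lemma~\ref{lem:alpha},
\[
\E\int_0^\rho(K-S)^2d[X]\le Ch^2\,\E\sum_k\alpha_k^2D_k\le Ch .
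\]
With \eqref{eq:S} we obtain
\begin{equation}\label{eq:K}
\E\int_0^\rho(K-F'(X))^2d[X]\le Ch,\qquad\int_0^\rho|K|\,d|V|\le C .
\end{equation}

For $\tau_{k+1}\le\rho$ define the error $r_k$ by
\begin{equation}\label{eq:r}
h\bar d_k=\Delta_kG_h(X)-\int_kK\,dX+r_k .
\end{equation}
If $\alpha_k=1$, then $|r_k|\le4h\alpha_k^2$. If $\alpha_k<1$, then It\^o's formula gives
\[
d_k=\frac12\int_k\Phi''(U)\,d[U]=\Phi(U_{\tau_{k+1}})-\int_k\Phi'(U)\,dU,
\]
while Lemma~\ref{lem:Phi} gives
\[
h\Phi(U_{\tau_{k+1}})=\Delta_kG_h(X)-s_kw_k\Delta_kX+O(h\alpha_k^2).
\]
So $|r_k|\le Ch\alpha_k^2+h(|d_k|-1)^+$.

To bound the truncation error, put $m_k=(s_k/h)\int_k\Phi'(U)\,dN$. We have $|d_k|\le C\alpha_k+|m_k|+Cv_k$ and $\E_km_k^2\le C\alpha_k^2\,\E_kD_k$. As $(x-1)^+\le x^2/4$, it follows that $|r_k|\le Ch(\alpha_k^2+m_k^2+v_k)$. Lemma~\ref{lem:alpha} and \eqref{eq:Dv} now show that $\E\sum|r_k|\le C$.

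For $t\le\rho$ let $t_h$ be the largest $\tau_k\le t$, and set
\[
R^h_t=\sum_{\tau_{k+1}\le t}r_k-\int_0^{t_h}K\,dV .
\]
Its expected variation is at most $C$. Summing \eqref{eq:r},
\[
\hat A^h_t-R^h_t=G_h(X_{t_h})-\int_0^{t_h}K\,dN .
\]
The first term tends to $Y_t$ by \eqref{eq:Gh}. Since the values of $h$ are summable, \eqref{eq:K} and Doob's inequality show that $\int K\,dN\to M$ uniformly on $[0,\rho]$, almost surely. Finally, if $t'$ is a limit point of $t_h$, then $Y$ is constant on $[t',t]$. The same is true of $M$, because $[M]=[Y]$. Hence $M_{t_h}\to M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
By the theorem of \cite{Komlos}, an $L^1$ bounded sequence has a subsequence all of whose further subsequences converge almost surely in the Ces\`aro sense, to the same finite limit. Apply this diagonally to the positive and negative variations of $R^h$ at the times $t\wedge\rho_n$, for rational $t$ and all $n$. By Proposition~\ref{prop:est}, along the resulting subsequence the Ces\`aro means of $\hat A^h_t$ converge almost surely for each rational $t$. The limit is $\G_t$ measurable, and it differs from $A_t$ by a function of locally finite variation on the rationals.

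Take right limits of the limiting process, and subtract its initial value and its jumps. These operations preserve observability. Since $A$ is continuous, we obtain a continuous process $R$ of finite variation such that $A+R$ is observable. In particular $R$ is $\F$-adapted.

The process $M-R=Y-(A+R)$ is an observable $\F$-semimartingale, so by Stricker's theorem it is a $\G$-semimartingale. Hence $A+R$ is a continuous $\G$-semimartingale. We show that its bracket vanishes. This is a familiar property of $A$ \citep{FPS,Lowther}, and here it follows at once from our estimates. On $[0,\rho]$ write
\[
A=\Big(Y-\int S\,dX\Big)+\int(S-F'(X))\,dN+\int S\,dV .
\]
Use the partition formed by the $\tau_k$ and the multiples of $h$. It consists of $\G$-stopping times and has mesh at most $h$.

The first term oscillates by at most $Ch\beta_k$ in step $k$. So the sum of its squared increments is at most $Ch^2(\sum_k\beta_k^2+n/h)$, which has mean $O(h)$. For the second term the corresponding mean is $O(h)$ by \eqref{eq:S}. The increments of the third term are bounded by those of $C|V|$. Since $|V|$ and $R$ are continuous and of finite variation, $[A+R]_\rho=0$.

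Letting $n\to\infty$, we see that $A+R$, and hence $A$, is of finite variation. Therefore $Y=M+A$ is a semimartingale in $\F$.
\end{proof}

\section{Examples}\label{sec:ex}

By Theorem~\ref{thm:BM}, the processes in Propositions 4.1--4.3 of \cite{PB} are not semimartingales in any filtration. This applies, for example, to $\int_0^{B_t\vee0}\zeta_y\,dy$, where $\zeta$ is an independent fractional Brownian motion with any Hurst index. The rest of this section shows the limits of Theorem~\ref{thm:X}. The notation of Section~\ref{sec:proof} is no longer in force.

We use the quasimartingale criterion \citep[Section III.4]{Protter} in the following form. A continuous process $Y$ is a semimartingale in its own filtration if, for every $T$, we have $\E\sup_{t\le T}|Y_t|<\infty$ and
\begin{equation}\label{eq:quasi}
\sup\sum_i\E\big(\phi_i\,(Y_{t_{i+1}}-Y_{t_i})\big)<\infty .
\end{equation}
The supremum is over all subdivisions of $[0,T]$ and all continuous functions $\phi_i$ of $(Y_r)_{r\le t_i}$ with $|\phi_i|\le1$.

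\subsection{Hiding the clock}

For a bounded continuous function $u$ put $p(z)=\int_0^ze^{-2u}$. Construct the martingale
\[
dX=p'(p^{-1}(X))\,dW,\qquad X_0=0,
\]
as a time change of a Brownian motion, and let $Z=p^{-1}(X)$. When $u$ is random, we take it independent of that Brownian motion and include it in $\F_0$. If $u$ is Lipschitz, then $dZ=dW+u'(Z)\,dt$. If $u_n\to u$ uniformly, the time change construction shows that the corresponding processes $Z^n$ converge to $Z$ locally uniformly, and that $\sup_{t\le T}|Z^n_t|$ is bounded in $L^2$.

Note that $(p^{-1})'=e^{2u\circ p^{-1}}$. So $p^{-1}$ is not a difference of convex functions near a point around which $u$ has infinite variation. By time change and Theorem~\ref{thm:BM}, only differences of convex functions map $X$ to an $\F$-semimartingale.

Our first example is a diffusion in a random potential, in the sense of \cite{Brox}. The exponent $3/4$ in it is the one found by \cite{Cheridito}.

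\begin{proposition}\label{prop:brox}
There are a continuous martingale $X$ and an $\F_0$ measurable bi-Lipschitz $C^1$ function $F$, which is not a difference of convex functions on any interval, such that the law of $F(X)$ on each $[0,T]$ is absolutely continuous with respect to Wiener measure. In particular, $F(X)$ is a semimartingale in its own filtration but not in $\F$.
\end{proposition}
\begin{proof}
Fix $3/4<H<1$, let $\theta(x)=(x\wedge(1-x))^+$, and take independent symmetric signs $\eps_{j,k}$. Put
\[
u(x)=\sum_{j\ge0}2^{-jH}\sum_{k\in\Z}\eps_{j,\,k\bmod2^j}\,\theta(2^jx-k),\qquad F=p^{-1}.
\]
The partial sums $u_n$ are $1$-periodic and bounded in $C^H$ by a deterministic constant. The slopes of the dyadic chords of $u$ converge nowhere, so $u$ has infinite variation on every interval.

It suffices to bound, in $L^2$ of Wiener measure, the density of the law of $Z^n$ on $[0,T]$. Let $\tilde u_n$ be an independent copy of $u_n$, and put $\bar u=u_n+\tilde u_n$ and $q=u_n'\tilde u_n'$. By Girsanov's theorem the squared norm is
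\[
\E\exp\int_0^Tq(\bar Z_t)\,dt,\qquad\text{where } d\bar Z=dW+\bar u'(\bar Z)\,dt .
\]
Let $\Xi$ be the $C^{1/3}$ norm of $x\mapsto\int_0^xq$ on $[0,1]$. Since $H+1/3>1$, Young's integral estimate gives $|\int_0^xe^{2\bar u}q|\le C\Xi$ on $[0,1]$. Integrating explicitly, we find a constant $c$ and a periodic function $g$ with
\[
\tfrac12g''+\bar u'g'=q-c,\qquad |c|+|g|+|g'|\le C\Xi .
\]
By It\^o's formula for $g(\bar Z)$, the squared norm is at most $\E\exp(C_T(1+\Xi^2))$.

Expand $q$ according to the levels $i,j$ of its two factors. If $i<j$, the product has integral zero on each dyadic interval of length $2^{-j}$, so it contributes at most $C2^{(i+j)(1-H)-2j/3}$ to $\Xi$. These bounds are summable, and the case $i>j$ is symmetric. For $i=j$, the primitive is $2^{j(3/2-2H)}$ times a diffusively rescaled, linearly interpolated simple random walk with $2^j$ steps. By the inequalities of Hoeffding and Garsia--Rodemich--Rumsey, the $C^{1/3}$ norms of these walks are uniformly subgaussian. As $H>3/4$, it follows that, uniformly in $n$, $\Xi$ is bounded by a constant plus a variable of arbitrarily small subgaussian norm. Hence $\sup_n\E\exp(C_T\Xi^2)<\infty$.
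\end{proof}

The clock is needed for deterministic functions too. The same example shows that for general $X$ the Lipschitz condition cannot be omitted.

\begin{proposition}\label{prop:fold}
Let $u$ be odd, supported in $[-1,1]$, smooth off the origin, and equal to $\sin(\log y)/\log y$ for $0<y\le1/e$. Then $Y=|Z|$ is a semimartingale in its own filtration but not in $\F$. Moreover:
\begin{enumerate}[(i)]
\item $Y$ is a deterministic Lipschitz function of the martingale $X$;
\item $Y=|Z^3|^{1/3}$, where $Z^3$ is an $\F$-semimartingale whose bracket is adapted to the filtration of $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $|p^{-1}|$ is Lipschitz, and its derivative has infinite variation near $0$. So (i) holds and $Y$ is not an $\F$-semimartingale. The function $(p^{-1})^3$ has a locally Lipschitz derivative and $[Z^3]=9\int Y^4dt$, which gives (ii).

We check \eqref{eq:quasi}. Let $u_n(y)=u(y)\chi(n|y|)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. It suffices to prove the bound for $|Z^n|$ uniformly in $n$, so we now write $Z,Y$ for $Z^n,|Z^n|$. The drift $b=u_n'$ is even, and
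\[
|u_n(y)|+y|b(y)|\le C\omega(y),\qquad \omega(y)=\frac1{\log(e/y)},\quad 0<y\le1 .
\]
Let $g_t$ be the last zero of $Z$ before $t$. Under Wiener measure the signs of the excursions are independent and symmetric given $|Z|$, and the Girsanov density factorizes over the excursions. Hence
\[
\E(\sign Z_t\mid Y_r,\,r\le t)=\tanh H_t,\qquad H_t=\int_{g_t}^tb(Y)\,dY=u_n(Y_t)-\frac12\int_{g_t}^tb'(Y_r)\,dr .
\]
Put $\Theta_t=|b(Y_t)H_t|$. By Tanaka's formula, the sums in \eqref{eq:quasi} are at most
\[
\E L^0_T(Z)+\int_0^T\E\Theta_t\,dt\le\E Y_T+2\int_0^T\E\Theta_t\,dt .
\]

The diffusion $Z$ is reversible with respect to $m(dz)=e^{2u_n(z)}dz$. Let $T_0$ be its hitting time of zero, and indicate the initial point or measure by a superscript. The strong Markov property, time reversal and It\^o's formula for $u_n(Y)$ give
\begin{align*}
\E^m(e^{-T_0})\int_0^\infty e^{-t}\,\E\Theta_t\,dt
&=\int_0^\infty e^{-t}\,\E^m(\Theta_t;\,T_0\le t)\,dt\\
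&\le\int|b(z)|\;\E^z\Big|2u_n(|z|)+\int_0^{T_0}b(Y)\,dY\Big|\;m(dz).
\end{align*}
The factor $\E^m(e^{-T_0})$ is bounded below uniformly in $n$. For $0<|z|\le1$, the Green function of the killed diffusion gives
\[
\E^z\int_0^{T_0}b(Y)^2dt\le C\int_0^1(|z|\wedge y)\frac{\omega(y)^2}{y^2}\,dy\le C\omega(|z|).
\]
So the last integral with respect to $m$ is at most $C\int_0^1\omega(y)^{3/2}y^{-1}dy<\infty$.
\end{proof}

\subsection{Planar Brownian motion}

In the plane the bracket of $F(B)$ reveals $|\nabla F(B)|$, which carries no information where $F$ solves the eikonal equation $|\nabla F|=1$. We hide the drift in such regions.

\begin{theorem}\label{thm:plane}
Let $B$ be a Brownian motion in $\R^d$ starting from zero, where $d\ge2$. There is a deterministic Lipschitz $C^1$ function $F$ such that $F(B)$ is a semimartingale in its own filtration but not in the filtration $\F$ of $B$.
\end{theorem}
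\begin{proof}
It is enough to treat $d=2$. For small $\eps$ consider
\[
\partial_1w+\frac{(\partial_2w)^2}{1+\sqrt{1-\eps^2(\partial_2w)^2}}=0,\qquad w(0,\theta)=\tfrac14\cos\theta .
\]
At $\eps=0$ the characteristic maps $\theta\mapsto\theta-\frac s4\sin\theta$ are diffeomorphisms for $|s|\le2$. So there is a solution $w_\eps(s,\theta)$ for $|s|\le1$, which is smooth in $(\eps,s,\theta)$ and $2\pi$-periodic in $\theta$. Put $\psi=\partial_2^2w_0$. Since $\partial_2w_0(s,\cdot)$ is a reparametrization of $-\frac14\sin$,
\begin{equation}\label{eq:psi}
\int_0^{2\pi}\psi(s,\theta)\,d\theta=0,\qquad\int_0^{2\pi}|\psi(s,\theta)|\,d\theta=1 .
\end{equation}

For $j\ge1$ let $\ell=2^{-j}$. Take a closed interval $I\subset(2\ell,4\ell)$ of length $2\ell-\ell^2$, and a smooth function $0\le\chi\le1$, supported in $(2\ell,4\ell)$ and equal to one near $I$. Define
\[
f_j(x)=\ell\eps^2\chi(x_1)\,w_\eps\Big(\frac{x_1}\ell-3,\frac{x_2}{\ell\eps}\Big),\qquad F(x)=x_1+\sum_jf_j(x),
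\]
where $\eps=\eps_j$ is to be chosen. The supports of the $f_j$ are disjoint, and $|\nabla F|=1$ on $I\times\R$. For fixed $j$, as $\eps\to0$ we have, uniformly in $x$,
\begin{equation}\label{eq:lap}
|f_j|+|\nabla f_j|=O(\eps),\qquad \ell\,\Delta f_j(x)=\chi(x_1)\,\psi\Big(\frac{x_1}\ell-3,\frac{x_2}{\ell\eps}\Big)+o(1).
\end{equation}
So $F$ is Lipschitz and $C^1$ if the $\eps_j$ are small enough. We claim that they can also be chosen so that
\begin{equation}\label{eq:filter}
\big|\E\big(\phi\,\Delta f_j(B_t)\big)\big|\le C\ell\,(1+t^{-1/2}),\qquad t\ge\ell^2,
\end{equation}
for every function $|\phi|\le1$ of $(F(B_r))_{r\le t}$, with $C$ independent of $j$.

Fix $j$. The error terms below are uniform in $t\ge\ell^2$, in $\phi$, and in the choice of the other $\eps_i$. Let $t'=t-\eps$ and $E=\{B^1_{t'}\in I\}$. The contribution of $E^c$ to \eqref{eq:filter} is at most
\[
C\ell^{-1}\P\big(B^1_t\in(2\ell,4\ell)\setminus I\big)+o(1)\le C\ell\,t^{-1/2}+o(1).
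\]
Put $(\nu,\mu)=(\nabla F,\frac12\Delta F)$ on $I\times\R$ and $(\nu,\mu)=((1,0),0)$ elsewhere. Let $\nu^\perp=(-\nu_2,\nu_1)$. For $t'\le r\le t$ define
\[
Y'_r=\int_{t'}^r\nu(B)\cdot dB+\int_{t'}^r\mu(B_s)\,ds,\qquad W_r=\int_{t'}^r\nu^\perp(B)\cdot dB .
\]
On $E$, apart from an event of probability $o(1)$, the process $Y'$ coincides with $F(B)-F(B_{t'})$. So there $\phi$ may be replaced by a function of $\F_{t'}$ and $Y'$. Since $\nu^\perp=(0,1)+O(\eps)$, the variable $B^2_t-B^2_{t'}-W_t$ is $O(\eps^{3/2})$ in $L^2$. Hence, on $E$,
\[
\ell\,\Delta f_j(B_t)=\psi\Big(\frac{B^1_{t'}}\ell-3,\frac{B^2_{t'}+W_t}{\ell\eps}\Big)+o(1)\qquad\text{in }L^1 .
\]
The function $\mu$ is bounded uniformly in $\eps$. By Girsanov's theorem, a change of measure of size $O(\sqrt\eps)$ in total variation turns $(Y',W)$ into a planar Brownian motion independent of $\F_{t'}$. Given $\F_{t'}$ and $Y'$, the second argument of $\psi$ is then Gaussian with variance $1/(\ell^2\eps)\to\infty$. By \eqref{eq:psi}, the contribution of $E$ is $o(1)$. This proves \eqref{eq:filter}.

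Apply It\^o's formula to the partial sums defining $F$, and use \eqref{eq:filter}, together with $|\Delta f_j|\le C/\ell$ for $t<\ell^2$. The sums in \eqref{eq:quasi} for $Y=F(B)$ are then at most $C_T\sum_j2^{-j}$. So $F(B)$ is a semimartingale in its own filtration.

Suppose that it is one in $\F$. While $B$ is in the $j$th strip, its drift must be $\frac12\Delta f_j(B_t)\,dt$. Hence the variables $\Upsilon_j=\int_1^2|\Delta f_j(B_t)|\,dt$ are almost surely summable. But for small $\eps_j$, \eqref{eq:psi} and \eqref{eq:lap} give $\E\Upsilon_j\ge c>0$, while $\Upsilon_j\le C\sup_xL^x_2(B^1)$, which is integrable. This contradicts dominated convergence.
\end{proof}

\section{Some technical results}\label{sec:tech}

\begin{lemma}\label{lem:cross}
Let $X=N+V$ and $\rho$ be as in Section~\ref{sec:proof}. Let $I\subset J$ be bounded open intervals and let $q$ be a probability density on $J$, all $\F_0$ measurable. The number $c(I)$ of crossings of $I$, in either direction, up to time $\rho$ satisfies
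\[
|I|\,\E_0c(I)\le\E_0\int_0^\rho q(X)\,d[X]+2|J|+4\,\E_0\int_0^\rho\I_J(X)\,d|V| .
\]
\end{lemma}
\begin{proof}
Let $T_0<T_1<\cdots$ be the alternating hitting times of the two endpoints of $I$, and let $\bar X$ be the point of $\bar I$ nearest to $X$. On $[T_i,T_{i+1}]$ the process $(\bar X-X_{T_i})^2$ is a $C^1$ function of $X$ with second derivative $2\I_I$. It\^o's formula and summation give
\[
|I|\,\E_0c(I)\le\E_0\int_0^\rho\frac{\I_I(X)}{|I|}\,d[X]+2\,\E_0\int_0^\rho\I_I(X)\,d|V| .
\]
Let $\varphi$ vanish to the left of $J$ and satisfy $\varphi''=\I_I/|I|-q$. Then $|\varphi'|\le\I_J$, so
\[
\E_0\int_0^\rho\varphi''(X)\,d[X]\le2|J|+2\,\E_0\int_0^\rho\I_J(X)\,d|V| .
\]
The two inequalities together prove the claim.
\end{proof}

Recall that $\kappa$ is the $1$-periodic extension of $6z(1-z)$, $z\in[0,1]$.

\begin{lemma}\label{lem:Phi}
Let $f$ be an absolutely continuous function satisfying \eqref{eq:f}. Suppose that $\|f'-1\|_2+|w-1|\le\alpha\le1$. Let $g=f_{\Z}$ be the interpolation of $f$ at the integer levels, and define $\Phi$ on $[-a,b]$ by
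\[
\Phi''=6wf\,(|f'|-w),\qquad\Phi(0)=\Phi'(0)=0 .
\]
Then, with an absolute constant $C$, we have $|\Phi'|\le C\alpha$ and
\[
\Big|\Phi(z)+wz-\int_0^z\kappa(g)f'\Big|\le C\alpha^2\qquad\text{for }z\in\{-a,b\}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\int|f'-w|\le2\alpha$. For the second, replacing $f(z)$ by $-f(-z)$ if necessary, it suffices to treat the endpoint $b$.

We have $|f(z)-z|\le\alpha\sqrt{|z|}$. So $|b-1|\le\sqrt2\,\alpha$, and the largest zero $b'$ of $f$ satisfies $0\le b'\le\alpha^2$. The function $g$ vanishes on $[0,b']$ and increases linearly to one on $[b',b]$. In particular $|g(z)-z|\le\sqrt2\,\alpha$, and hence
\[
6w(b-z)f(z)=\kappa(g(z))+O(\alpha)\qquad\text{on }[0,b].
\]
Also $0\le|f'|-f'\le\frac12(f'-1)^2$. Therefore
\[
\Phi(b)=\int_0^b6w(b-z)f\,(|f'|-w)\,dz=\int_0^b\kappa(g)(f'-w)\,dz+O(\alpha^2).
\]
Finally, $\int_0^b\kappa(g)\,dz=b-b'=b+O(\alpha^2)$.
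\end{proof}

\begin{thebibliography}{99}

\bibitem[Ambrosio et al.(2000)]{AFP}
Ambrosio, L., Fusco, N., Pallara, D., 2000. Functions of Bounded Variation and Free Discontinuity Problems. Oxford University Press.

\bibitem[Brox(1986)]{Brox}
Brox, T., 1986. A one-dimensional diffusion process in a Wiener medium. Ann. Probab. 14, 1206--1218.

\bibitem[Cheridito(2001)]{Cheridito}
Cheridito, P., 2001. Mixed fractional Brownian motion. Bernoulli 7, 913--934.

\bibitem[Chitashvili and Mania(1997)]{CM}
Chitashvili, R., Mania, M., 1997. On functions transforming a Wiener process into a semimartingale. Probab. Theory Related Fields 109, 57--76.

\bibitem[\c{C}inlar et al.(1980)]{CJPS}
\c{C}inlar, E., Jacod, J., Protter, P., Sharpe, M.J., 1980. Semimartingales and Markov processes. Z. Wahrsch. Verw. Gebiete 54, 161--219.

\bibitem[Criens and Urusov(2022)]{CU}
Criens, D., Urusov, M., 2022. Separating times for one-dimensional general diffusions. arXiv:2211.06042.

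\bibitem[Dudley(1971)]{Dudley}
Dudley, R.M., 1971. Non-linear equivalence transformations of Brownian motion. Z. Wahrsch. Verw. Gebiete 20, 249--258.

\bibitem[F\"ollmer et al.(1995)]{FPS}
F\"ollmer, H., Protter, P., Shiryaev, A.N., 1995. Quadratic covariation and an extension of It\^o's formula. Bernoulli 1, 149--169.

\bibitem[Koml\'os(1967)]{Komlos}
Koml\'os, J., 1967. A generalization of a problem of Steinhaus. Acta Math. Acad. Sci. Hungar. 18, 217--229.

\bibitem[Lowther(2010)]{Lowther}
Lowther, G., 2010. Nondifferentiable functions of one-dimensional semimartingales. Ann. Probab. 38, 76--101.

\bibitem[Mijatovi\'c and Urusov(2013)]{MU}
Mijatovi\'c, A., Urusov, M., 2013. On the loss of the semimartingale property at the hitting time of a level. arXiv:1304.1377.

\bibitem[Prokaj and Bondici(2020)]{PB}
Prokaj, V., Bondici, L., 2020. On the lack of semimartingale property. arXiv preprint, November 2020.

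\bibitem[Prokaj et al.(2011)]{PRS}
Prokaj, V., R\'asonyi, M., Schachermayer, W., 2011. Hiding a constant drift. Ann. Inst. Henri Poincar\'e Probab. Stat. 47, 498--514.

\bibitem[Protter(2005)]{Protter}
Protter, P., 2005. Stochastic Integration and Differential Equations, 2nd ed. Springer.

\bibitem[Revuz and Yor(1999)]{RY}
Revuz, D., Yor, M., 1999. Continuous Martingales and Brownian Motion, 3rd ed. Springer.

\bibitem[Stricker(1977)]{Stricker}
Stricker, C., 1977. Quasimartingales, martingales locales, semimartingales et filtration naturelle. Z. Wahrsch. Verw. Gebiete 39, 55--63.

\end{thebibliography}
\end{document}
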